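\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\Ss}{\Sigma^\star}
\newcommand{\ts}{\theta^\star}
\newcommand{\ds}{\texttt{D\textsuperscript{2}S\textsuperscript{3}}}

\title{\textbf{A short proof of the convolution theorem for semi-supervised
learning under decaying overlap}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When labels are scarce and selectively observed, the precision of an estimator
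depends on an effective sample size that can be far below the number of
observations. Testa, Xu, Lei and Roeder identified the best attainable limit law
in this regime through a convolution theorem for triangular arrays. We give a
short, self-contained proof of their theorem under a subset of its hypotheses.
The proof rests on one polynomial. On the real axis it approximates expectations
under local alternatives, and on the imaginary axis it approximates
characteristic functions under the true law. Both approximations come from the
same inner-product calculation, and analytic continuation from one axis to the
other gives the theorem. No log-likelihood expansion, law of large numbers,
central limit theorem, contiguity argument or limit experiment is used. The same
polynomial yields the asymptotic normality, regularity and efficiency of the
cross-fitted one-step estimator.
\end{abstract}

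\section{Introduction}

In many studies, covariates are recorded for everyone and outcomes only for a
small, unrepresentative group. If the chance of receiving a label shrinks as the
study grows, the \textit{positivity} condition of missing data theory fails, and
the law of a single observation changes with the sample size. \citet{testa} call
this the \textit{decaying distribution shift semi-supervised} (\ds{}) setting.

Their theory culminates in a \textit{convolution theorem} (their Theorem 3.12).
At the rate set by the effective sample size, the limit law of every regular
estimator is a fixed Gaussian law convolved with additional noise. The Gaussian
law is the limit of the augmented inverse probability weighting (\texttt{AIPW})
estimator with correctly specified nuisances. The proof has two stages. The
first derives \textit{local asymptotic normality} (LAN) from \textit{quadratic
mean differentiability} (QMD), using four auxiliary lemmas and a central limit
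theorem (CLT). The second cites the H\'ajek--Le Cam theorem.

In this paper, we replace both stages by one direct argument. QMD says that the
square root of a perturbed density is close to $(1+zg)\sqrt p$, where $g$ is half
a score and $z$ is real. We leave this expression as it is, take its product
over the sample, and let $z$ be complex. Independence then reduces every
approximation we need to the power of a single inner product.

\subsection{Related work}

\textbf{\ds{} setting.} \citet{zhang} studied doubly robust estimation of a mean
under decaying overlap. The extension to general targets and the efficiency
bound proved here are due to \citet{testa}. Convolution theorems for
semiparametric models with non-i.i.d.\ data were developed by \citet{mcneney}.
Our treatment of cross-fitting is the standard one \citep{chernozhukov}.

\textbf{Proofs of the convolution theorem.} The classical theorem goes back to
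\citet{hajek} and \citet{inagaki}. The closest predecessor of our argument is
Bickel's characteristic function proof; see \citet{bickel} and also
\citet{droste}. Starting from LAN, it extracts a joint limit of the estimator
and the score, changes measure by contiguity, and continues analytically in the
local parameter. We take from it the idea of evaluating at an imaginary local
parameter. Other proofs use limit experiments \citep[Chapter 8]{vdv}, a Bayesian
argument \citep{heuvel}, or Basu's theorem \citep{janssen}; the last reference
also surveys the subject. Passing through LAN remains the route in recent work,
including the theorem of \citet{shen} for adaptive experiments and the
formalization of \citet{wei}.

\textbf{Products and square-root densities.} The product $\prod_k(1+itX_k)$ is a
classical device for proving CLTs \citep{salem,mcleish}. \citet{pollard}
explains how the unit norm of a square-root density supplies the second-order
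information in QMD, and we use it in the same way. Comparing tensor powers
through inner products is familiar from Hellinger affinities and from LAN for
pure quantum states \citep[Section II]{guta}. We are not aware of an earlier
proof that combines these devices to pass directly from QMD to the convolution
theorem.

\subsection{Our contributions}

\begin{itemize}
\item \textbf{A direct proof.} We carry out the analytic continuation on
finite-sample polynomials. This removes the preparation that Bickel's argument
requires (Table~\ref{tab}). Apart from elementary facts, we quote only Vitali's
theorem on analytic functions and L\'evy's continuity theorem.
\item \textbf{Fewer hypotheses.} The lower bound needs none of the inference
conditions of \citet{testa}. In particular, the Lindeberg condition for the
scores follows from QMD.
\item \textbf{Attainment by the same argument.} The polynomial also gives the
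CLT behind asymptotic normality. Continuing it in the opposite direction shows
that the \texttt{AIPW} estimator is regular, so that it belongs to the class
covered by the bound.
\end{itemize}

\begin{table}[ht]
\centering\small
\begin{tabular}{lccccl}
\toprule
\textbf{Proof} & \textbf{LAN} & \textbf{CLT} & \textbf{Contiguity} &
\textbf{Joint limit} & \textbf{Last step}\\
\midrule
\citet{testa} & yes & yes & yes & yes & Gaussian shift theory\\
\citet{bickel} & yes & yes & yes & yes & continuation\\
\citet{janssen} & yes & yes & yes & yes & Basu's theorem\\
This paper & no & no & no & no & continuation\\
\bottomrule
\end{tabular}
\caption{Intermediate results used between QMD and the convolution theorem,
including those inside cited theorems. ``Joint limit'' is a subsequential limit
law of the estimator and the score.}
\label{tab}
\end{table}

\subsection{Organization}

Section~\ref{sec:setup} describes the model, Section~\ref{sec:results} states
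the results, and Section~\ref{sec:end} concludes. Proofs are in Supplementary
Section~\ref{sec:proofs}, and the two lemmas they use are proved in
Supplementary Section~\ref{sec:lemmas}. The main result is
Theorem~\ref{th:conv}. Its whole proof consists of Sections~\ref{sec:convproof}
and~\ref{sec:lemmas}.

\section{Problem setup}
\label{sec:setup}

We work in the triangular-array model of \citet{testa}. Write $m=n+N$ for the
total sample size, where $n$ and $N$ index the labeled and unlabeled parts. The
observations $\D_1,\dots,\D_m$ are independent copies of $\D=(X,R,RY)$, with
covariates $X$, outcome $Y$ and label indicator $R$. Their law $P$ may change
with $(n,N)$ through the \textit{propensity score}
$\pi^\star(x)=P(R=1\mid X=x)$.

\begin{assumption}[\ds{} setting]\label{ass:ds}
The labeling mechanism satisfies:
\begin{enumerate}[label=\textbf{\alph*.}]
\item \textbf{Missing at random.} $R$ and $Y$ are independent given $X$.
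\item \textbf{Decaying overlap.} The number $a=1/\E[1/\pi^\star(X)]$ is positive
for each $(n,N)$. It may tend to zero.
\end{enumerate}
\end{assumption}

Note that $a\le1$. We set $r=\sqrt{ma}$ and consider the regime $r\to\infty$.

The target is $\ts=\theta(P)\in\RR^q$. Let $\varphi^F=\varphi^F(X,Y;\ts)$ be its
mean-zero full-data influence function, and let $\mu^\star(X)=\E[\varphi^F\mid
X]$. The \textit{observed-data influence function} \citep{tsiatis} is
\begin{equation}\label{eq:if}
\varphi(\D)=\mu^\star(X)+\frac{R}{\pi^\star(X)}
\bigl(\varphi^F-\mu^\star(X)\bigr).
\end{equation}
Conditioning on $X$ shows that it has mean zero. We denote its covariance matrix
by $\Sigma_m$.

\subsection{Notation}

Limits are taken along any sequence of pairs $(n,N)$ with $m\to\infty$. Laws,
functions and statistics may depend on the pair, and we usually suppress this.
We write $Pf=\int f\,dP$, holding $f$ fixed if it is random. The symbol $\E$ is
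expectation under $P^m$, $\leadsto$ is weak convergence, $|\cdot|$ is the
Euclidean norm, and $i$ is the imaginary unit. For a $\sigma$-finite measure
$\nu$, the space $L^2(\nu)$ is complex, with $\langle v,u\rangle=\int v\bar
u\,d\nu$ and norm $\|\cdot\|$. Finally,
$u^{\otimes m}(d_1,\dots,d_m)=\prod_k u(d_k)$.

\section{Learning in the \ds{} setting}
\label{sec:results}

\subsection{Known and unknown propensity score models}

Partition the sample, independently of the data, into a fixed number $J$ of
equal folds $\mathcal K_1,\dots,\mathcal K_J$. From the data outside $\mathcal
K_j$, compute a plug-in estimate $\tilde\theta_j$ and a fitted version
$\hat\varphi_j$ of \eqref{eq:if}. The cross-fitted \texttt{AIPW} estimator is
\begin{equation}\label{eq:aipw}
\hat\theta^{\texttt{AIPW}}=\frac1m\sum_{j=1}^J\sum_{k\in\mathcal K_j}
\bigl(\tilde\theta_j+\hat\varphi_j(\D_k)\bigr).
\end{equation}
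Let $\bar\varphi$ be \eqref{eq:if} with $(\mu^\star,\pi^\star)$ replaced by
deterministic, possibly misspecified, functions $(\bar\mu,\bar\pi)$. Let $\bar
V$ and $\hat V_j$ be the covariance matrices of $\bar\varphi$ and
$\hat\varphi_j$ under $P$. Let $\hat V$ be any one of the $\hat V_j$, or their
average.

\begin{assumption}[Inference]\label{ass:inf}
For every fold $j$ and every $\varepsilon>0$:
\begin{enumerate}[label=\textbf{\alph*.}]
\item $P|\hat\varphi_j-\bar\varphi|^2=o_P(1)$.
\item The remainder $\eta_j=\tilde\theta_j-\ts+P\hat\varphi_j$ is $o_P(1/r)$.
\item The eigenvalues of $a\bar V$ stay bounded away from $0$ and $\infty$.
\item $aP\bigl[|\bar\varphi|^2\one{|\bar\varphi|>\varepsilon\sqrt{m/a}}\bigr]\to0$.
\end{enumerate}
\end{assumption}

\begin{theorem}[Consistency and asymptotic normality]\label{th:an}
Under Assumptions~\ref{ass:ds} and~\ref{ass:inf},
\[
r\,|\hat\theta^{\texttt{AIPW}}-\ts|=O_P(1)
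\qquad\text{and}\qquad
\sqrt m\,\hat V^{-1/2}(\hat\theta^{\texttt{AIPW}}-\ts)\leadsto\Nor(0,I_q).
\]
\end{theorem}

\begin{remark}[Form of the estimator]
This is Theorem 3.6 of \citet{testa}, for the estimator analyzed in their proof.
They introduce it by an estimating equation and then work with the one-step form
\eqref{eq:aipw}. The two agree for the outcome mean. Relating them for a
nonlinear equation requires conditions on its dependence on $\theta$, which we
do not study. This distinction has no bearing on Theorem~\ref{th:conv}.
\end{remark}

\begin{remark}[Known propensity score and predictions]
If $\hat\varphi_j$ uses the true $\pi^\star$ and the parameter value
$\tilde\theta_j$, then $\eta_j=0$ whenever
$\E[\varphi^F(X,Y;\theta)]=\ts-\theta$ for all $\theta$. \citet{testa} use this
identity to omit condition \textbf{b} from their Theorem 3.4. It holds for
means; for targets where it fails, we retain \textbf{b}. Their
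prediction-powered version is Theorem~\ref{th:an} with a prediction appended to
$X$.
\end{remark}

\subsection{Semiparametric efficiency}

The following conditions are those of Assumption 3.10 in \citet{testa}.

\begin{assumption}[Efficiency]\label{ass:eff}
Suppose that:
\begin{enumerate}[label=\textbf{\alph*.}]
\item $a\Sigma_m\to\Ss$ for a positive definite matrix $\Ss$.
\item There are laws $P_h$, $h\in\RR^q$, with $P_0=P$ and with densities $p_h$
relative to a $\sigma$-finite measure $\nu$. Writing $p=p_0$ and
$\ell_h=r^{-1}h^T\Sigma_m^{-1}\varphi$, for each fixed $h$ we have
\begin{equation}\label{eq:qmd}
m\bigl\|\sqrt{p_h}-(1+\tfrac12\ell_h)\sqrt p\,\bigr\|^2\to0
\qquad\text{and}\qquad
r\bigl(\theta(P_h)-\ts\bigr)\to h.
\end{equation}
\end{enumerate}
\end{assumption}

An estimator $\hat\theta$ is \textit{regular} with limit $L$ if
$r(\hat\theta-\theta(P_h))\leadsto L$ under $P_h^m$ for every $h$, with the same
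law $L$. Define $Z=r^{-1}\Ss\Sigma_m^{-1}\sum_k\varphi(\D_k)$. Directly from the
definitions,
\begin{equation}\label{eq:score}
P\ell_h=0,\qquad
mP\ell_h^2=h^T(a\Sigma_m)^{-1}h\to h^T(\Ss)^{-1}h,\qquad
\sum_{k=1}^m\ell_h(\D_k)=h^T(\Ss)^{-1}Z.
\end{equation}

\begin{theorem}[Convolution]\label{th:conv}
Under Assumptions~\ref{ass:ds} and~\ref{ass:eff}, for every regular estimator
$\hat\theta$ there is a probability measure $M$ on $\RR^q$ such that, under
$P^m$,
\[
r(\hat\theta-\ts)\leadsto\Nor(0,\Ss)*M.
\]
Moreover, $r(\hat\theta-\ts)-Z\leadsto M$.
\end{theorem}

\begin{remark}[Comparison of hypotheses]
\citet{testa} also impose Assumption~\ref{ass:inf} and use its part \textbf{d}
to control the scores. That condition concerns $\bar\varphi$, which can differ
from $\varphi$ under misspecification. We obtain the required control from
\eqref{eq:qmd} alone. The proof never divides by a density, so mass of $P_h$ on
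$\{p=0\}$ needs no separate treatment.
\end{remark}

\begin{corollary}[\texttt{AIPW} efficiency]\label{cor:eff}
Under Assumptions~\ref{ass:ds}, \ref{ass:inf} and~\ref{ass:eff}, with
$\bar\mu=\mu^\star$ and $\bar\pi=\pi^\star$, the estimator \eqref{eq:aipw} is
regular with limit $\Nor(0,\Ss)$.
\end{corollary}

\section{Conclusions}
\label{sec:end}

The efficiency bound under decaying overlap follows from evaluating one
polynomial on two lines. The labeling mechanism enters the argument only through
the scores and the rate $r$. The proof therefore applies to any array that is
i.i.d.\ within rows and satisfies Assumption~\ref{ass:eff} for a centered
function $\varphi$ with covariance $\Sigma_m$.

The simplification relies on independence, which makes inner products multiply.
Proofs that start from LAN also cover dependent data, and our argument does not
replace them there. As in \citet{testa}, the existence of the submodel in
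Assumption~\ref{ass:eff} is a hypothesis, to be checked for each target.

\begin{thebibliography}{99}

\bibitem[Bickel et al.(1993)]{bickel}
P.~J. Bickel, C.~A.~J. Klaassen, Y.~Ritov and J.~A. Wellner.
\textit{Efficient and Adaptive Estimation for Semiparametric Models}.
Johns Hopkins University Press, 1993.

\bibitem[Chernozhukov et al.(2018)]{chernozhukov}
V.~Chernozhukov, D.~Chetverikov, M.~Demirer, E.~Duflo, C.~Hansen, W.~Newey and
J.~Robins. Double/debiased machine learning for treatment and structural
parameters. \textit{Econometrics Journal}, 21:C1--C68, 2018.

\bibitem[Droste and Wefelmeyer(1984)]{droste}
W.~Droste and W.~Wefelmeyer. On H\'ajek's convolution theorem.
\textit{Statistics \& Decisions}, 2:131--144, 1984.

\bibitem[Gu\c{t}\u{a}(2011)]{guta}
M.~Gu\c{t}\u{a}. Fisher information and asymptotic normality in system
identification for quantum Markov chains. \textit{Physical Review A}, 83:062324,
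2011. arXiv:1007.0434.

\bibitem[H\'ajek(1970)]{hajek}
J.~H\'ajek. A characterization of limiting distributions of regular estimates.
\textit{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 14:323--330, 1970.

\bibitem[Inagaki(1970)]{inagaki}
N.~Inagaki. On the limiting distribution of a sequence of estimators with
uniformity property. \textit{Ann. Inst. Statist. Math.}, 22:1--13, 1970.

\bibitem[Janssen and Ostrovski(2013)]{janssen}
A.~Janssen and V.~Ostrovski. The convolution theorem of H\'ajek and Le Cam --
revisited. arXiv:1309.4984, 2013.

\bibitem[McLeish(1974)]{mcleish}
D.~L. McLeish. Dependent central limit theorems and invariance principles.
\textit{Annals of Probability}, 2:620--628, 1974.

\bibitem[McNeney and Wellner(2000)]{mcneney}
B.~McNeney and J.~A. Wellner. Application of convolution theorems in
semiparametric models with non-i.i.d.\ data.
\textit{J. Statist. Plann. Inference}, 91:441--480, 2000.

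\bibitem[Pollard(1997)]{pollard}
D.~Pollard. Another look at differentiability in quadratic mean. In
\textit{Festschrift for Lucien Le Cam}, pages 305--314. Springer, 1997.

\bibitem[Salem and Zygmund(1947)]{salem}
R.~Salem and A.~Zygmund. On lacunary trigonometric series.
\textit{Proc. Natl. Acad. Sci. USA}, 33:333--338, 1947.

\bibitem[Shen et al.(2026)]{shen}
Z.~Shen, H.~Zenati, N.~Kallus, A.~Gretton, K.~Khamaru and A.~Bibaut. Efficient
inference after directionally stable adaptive experiments. arXiv:2602.21478,
2026.

\bibitem[Testa et al.(2025)]{testa}
L.~Testa, Q.~Xu, J.~Lei and K.~Roeder. Semiparametric semi-supervised learning
for general targets under distribution shift and decaying overlap.
arXiv:2505.06452, 2025.

\bibitem[Titchmarsh(1939)]{titchmarsh}
E.~C. Titchmarsh. \textit{The Theory of Functions}. Oxford University Press,
second edition, 1939.

\bibitem[Tsiatis(2006)]{tsiatis}
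A.~A. Tsiatis. \textit{Semiparametric Theory and Missing Data}. Springer, 2006.

\bibitem[van den Heuvel and Klaassen(1999)]{heuvel}
E.~R. van den Heuvel and C.~A.~J. Klaassen. Bayes convolution.
\textit{International Statistical Review}, 67:287--299, 1999.

\bibitem[van der Vaart(1998)]{vdv}
A.~W. van der Vaart. \textit{Asymptotic Statistics}. Cambridge University Press,
1998.

\bibitem[Wei et al.(2026)]{wei}
T.~Wei, Z.~Zheng, E.~X. Fang and J.~Lu. Hypothesis-disciplined multi-agent
automated formalization of asymptotic statistical theory. arXiv:2606.20642,
2026.

\bibitem[Zhang et al.(2023)]{zhang}
Y.~Zhang, A.~Chakrabortty and J.~Bradic. Double robust semi-supervised inference
for the mean: selection bias under MAR labeling with decaying overlap.
\textit{Information and Inference}, 12:2066--2159, 2023.

\end{thebibliography}

\clearpage
\appendix
\section*{Supplementary Material}

\section{Proofs of main statements}
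\label{sec:proofs}

We quote two textbook results.

\textbf{Vitali's theorem} \citep[Section 5.21]{titchmarsh}, combined with the
identity theorem. Let $F_m$ be entire functions that are uniformly bounded on
each disc. If they converge at every point of a line to an entire function $F$,
then $F_m(z)\to F(z)$ for all $z\in\mathbb C$.

\textbf{L\'evy's continuity theorem} \citep[Theorem 2.13]{vdv}. If the
characteristic functions of a sequence of random vectors converge pointwise to a
function continuous at zero, then the vectors converge weakly to a law with that
characteristic function.

Every proof below uses the same construction. Take real functions $g$ with
$Pg=0$ and $mPg^2\to\kappa<\infty$, and complex statistics $W$ with $|W|\le1$.
Set
\begin{equation}\label{eq:poly}
F_m(z)=\E\Bigl[W\prod_{k=1}^m\bigl(1+zg(\D_k)\bigr)^2\Bigr]
\quad(z\in\mathbb C),
\qquad S=2\sum_{k=1}^m g(\D_k).
\end{equation}
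Lemma~\ref{lem:poly} shows that these polynomials are uniformly bounded on discs
and evaluates them on the real and imaginary axes.

\subsection{Proof of Theorem~\ref{th:an}}

\begin{proof}
Let $f=\sqrt{a/m}\,\bar\varphi$, $\xi=(a\bar V)^{-1/2}(f-Pf)$ and
$G=\sum_k\xi(\D_k)$. Then $P\xi=0$ and $mP\xi\xi^T=I_q$.

\textbf{The leading term.} Condition \textbf{d} says that
$mP[|f|^2\one{|f|>\varepsilon}]\to0$ for every $\varepsilon>0$. Hence $Pf\to0$,
since $|Pf|\le\varepsilon+\varepsilon^{-1}P[|f|^2\one{|f|>\varepsilon}]$. Once
$|Pf|\le\varepsilon$, we have
\[
|f-Pf|^2\one{|f-Pf|>2\varepsilon}\le4|f|^2\one{|f|>\varepsilon}.
\]
By condition \textbf{c}, $g=t^T\xi/2$ therefore satisfies \eqref{eq:lind} for
each $t\in\RR^q$. Here $\kappa=|t|^2/4$ and $S=t^TG$. With $W=1$, independence
gives $F_m(i)=(1-Pg^2)^m\to e^{-\kappa}$. Lemma~\ref{lem:poly}\textbf{c} yields
$\E e^{it^TG}\to e^{-2\kappa}=e^{-|t|^2/2}$, so $G\leadsto\Nor(0,I_q)$.

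\textbf{The fitted nuisances.} Put $d_j=\hat\varphi_j-\bar\varphi$ and
$\delta_j^2=aP|d_j|^2=o_P(1)$. By \eqref{eq:aipw},
\[
r(\hat\theta^{\texttt{AIPW}}-\ts)
=(a\bar V)^{1/2}G+\sum_{j=1}^J\Bigl(\Delta_j+\frac{r\eta_j}{J}\Bigr),
\qquad
\Delta_j=\sqrt{\frac am}\sum_{k\in\mathcal K_j}\bigl(d_j(\D_k)-Pd_j\bigr).
\]
Given the data outside $\mathcal K_j$, the terms of $\Delta_j$ are independent
and centered, so its conditional second moment is at most $\delta_j^2$. Thus
$\Pr(|\Delta_j|>\varepsilon)\le\E\min(1,\delta_j^2/\varepsilon^2)\to0$. With
condition \textbf{b}, we obtain
\begin{equation}\label{eq:lin}
r(\hat\theta^{\texttt{AIPW}}-\ts)=(a\bar V)^{1/2}G+o_P(1)=O_P(1).
\end{equation}
Standard deviation is a seminorm, so
$|(a\,t^T\hat V_jt)^{1/2}-(a\,t^T\bar Vt)^{1/2}|\le\delta_j$ for all unit
vectors $t$. By condition \textbf{c}, this gives $a\hat V-a\bar V=o_P(1)$, and
then $(a\hat V)^{-1/2}=(a\bar V)^{-1/2}+o_P(1)$. Multiplying \eqref{eq:lin} by
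this matrix shows that
$\sqrt m\,\hat V^{-1/2}(\hat\theta^{\texttt{AIPW}}-\ts)=G+o_P(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:conv}}
\label{sec:convproof}

\begin{proof}
Let $T=r(\hat\theta-\ts)$, and let $\psi$ be the characteristic function of its
limit law $L$. Fix $t\in\RR^q$ and, in \eqref{eq:poly}, take
\[
W=e^{it^TT},\qquad g=\tfrac12\ell_{\Ss t}.
\]
By \eqref{eq:score}, $\kappa=t^T\Ss t/4$ and $S=t^TZ$. By \eqref{eq:qmd}, the
laws $P_h$ with $h=x\Ss t$ satisfy \eqref{eq:path} for every real $x$, so all
parts of Lemma~\ref{lem:poly} apply.

\textbf{Real axis.} By regularity and the local shift in \eqref{eq:qmd}, the
expectation of $W$ under $P_h^m$ tends to $\psi(t)e^{it^Th}$. For $h=x\Ss t$ we
have $t^Th=4\kappa x$. Lemma~\ref{lem:poly}\textbf{b} gives
\[
F_m(x)\to\psi(t)\,e^{\kappa x^2+4i\kappa x}\qquad(x\in\RR).
\]

\textbf{Imaginary axis.} By Vitali's theorem, the same limit holds at every
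complex point. In particular, $F_m(-i)\to\psi(t)e^{3\kappa}$. By
Lemma~\ref{lem:poly}\textbf{c}, $F_m(-i)=e^{\kappa}\,\E e^{it^T(T-Z)}+o(1)$.
Therefore
\[
\E e^{it^T(T-Z)}\to\psi(t)\,e^{t^T\Ss t/2}.
\]
The right side is continuous in $t$. By L\'evy's theorem, it is the
characteristic function of a probability measure $M$, and $T-Z\leadsto M$.
Multiplying it by $e^{-t^T\Ss t/2}$ returns $\psi(t)$, so $L=\Nor(0,\Ss)*M$.
\end{proof}

If $\hat\theta$ uses independent randomization, the proof applies with $W$
replaced by its average over that randomization.

\subsection{Proof of Corollary~\ref{cor:eff}}

\begin{proof}
Now $\bar\varphi=\varphi$ and $a\bar V=a\Sigma_m\to\Ss$. By \eqref{eq:lin},
$T=r(\hat\theta^{\texttt{AIPW}}-\ts)$ satisfies $T=Z+o_P(1)\leadsto\Nor(0,\Ss)$
under $P^m$. Fix $t,h\in\RR^q$, and take $W=e^{it^TT}$ and $g=\ell_h/2$. Then
$\kappa=h^T(\Ss)^{-1}h/4$ and $S=h^T(\Ss)^{-1}Z$, and the laws $P_{xh}$ satisfy
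\eqref{eq:path}. For real $y$, Lemma~\ref{lem:poly}\textbf{c} gives
\[
F_m(iy)\to
\exp\bigl(\kappa y^2-\tfrac12t^T\Ss t-y\,t^Th-2\kappa y^2\bigr)=F(iy),
\]
where $F(z)=\exp(\kappa z^2+iz\,t^Th-\tfrac12t^T\Ss t)$. By Vitali's theorem,
$F_m(1)\to F(1)$. By Lemma~\ref{lem:poly}\textbf{b}, the expectation of $W$
under $P_h^m$ then tends to $\exp(it^Th-\tfrac12t^T\Ss t)$. Hence
$T\leadsto\Nor(h,\Ss)$ under $P_h^m$. Subtracting $r(\theta(P_h)-\ts)\to h$
completes the proof.
\end{proof}

\section{Additional theoretical results}
\label{sec:lemmas}

\begin{lemma}[Tensor powers]\label{lem:tensor}
Let $c\in\RR$, and let $u,v\in L^2(\nu)$ satisfy
\[
\|u\|=1,\qquad m(\|v\|^2-1)\to c,\qquad m(\langle v,u\rangle-1)\to c/2.
\]
Then $\int\bigl|(v^{\otimes m})^2-e^c(u^{\otimes m})^2\bigr|\,d\nu^m\to0$.
\end{lemma}

\begin{proof}
Put $A=v^{\otimes m}$ and $B=e^{c/2}u^{\otimes m}$. Inner products of tensor
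powers multiply, so
\[
\|A-B\|^2=\|v\|^{2m}-2e^{c/2}\operatorname{Re}\bigl(\langle v,u\rangle^m\bigr)+e^c
\to e^c-2e^c+e^c=0.
\]
Since $\|A+B\|$ is bounded, Cauchy--Schwarz gives
$\int|A^2-B^2|\,d\nu^m\le\|A-B\|\,\|A+B\|\to0$.
\end{proof}

\begin{lemma}[The polynomial on the two axes]\label{lem:poly}
Let $P$ have density $p$ relative to $\nu$, and let $g,\kappa,W,S,F_m$ be as in
\eqref{eq:poly}.
\begin{enumerate}[label=\textbf{\alph*.}]
\item The $F_m$ are uniformly bounded on each disc.
\item Let $x\in\RR$. If probability laws $Q_x$ with $\nu$-densities $f_x$
satisfy
\begin{equation}\label{eq:path}
m\bigl\|\sqrt{f_x}-(1+xg)\sqrt p\,\bigr\|^2\to0,
\end{equation}
then $F_m(x)=e^{\kappa x^2}\int W\,dQ_x^m+o(1)$.
\item If
\begin{equation}\label{eq:lind}
mP\bigl[g^2\one{|g|>\varepsilon}\bigr]\to0\quad\text{for every }\varepsilon>0,
\end{equation}
then $F_m(iy)=e^{\kappa y^2}\,\E[We^{iyS}]+o(1)$ for every $y\in\RR$.
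\item If laws satisfying \eqref{eq:path} exist for every real $x$, then
\eqref{eq:lind} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v_z=(1+zg)\sqrt p$. Since $Pg=0$,
\[
F_m(z)=\int W\,(v_z^{\otimes m})^2\,d\nu^m,
\qquad
m(\|v_z\|^2-1)=|z|^2\,mPg^2\to\kappa|z|^2 .
\]

\textbf{a.} We have $|F_m(z)|\le\|v_z\|^{2m}\le\exp(|z|^2\,mPg^2)$.

\textbf{b.} Take $u=\sqrt{f_x}$. Both $u$ and $v_x$ are real and $\|u\|=1$, so
\[
2m(\langle v_x,u\rangle-1)=m(\|v_x\|^2-1)-m\|u-v_x\|^2\to\kappa x^2.
\]
Apply Lemma~\ref{lem:tensor} with $c=\kappa x^2$, noting that $(u^{\otimes
m})^2$ is the density of $Q_x^m$ and $|W|\le1$.

\textbf{c.} Take $u=e^{iyg}\sqrt p$, again a unit vector. The derivative of
$(1+is)e^{-is}$ is $se^{-is}$. Hence, for real $s$,
\[
\Bigl|(1+is)e^{-is}-1-\frac{s^2}{2}\Bigr|
=\Bigl|\int_0^s w(e^{-iw}-1)\,dw\Bigr|\le\min(|s|^3,s^2).
\]
Since $\langle v_{iy},u\rangle=P[(1+iyg)e^{-iyg}]$, it follows that
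\[
m\Bigl|\langle v_{iy},u\rangle-1-\frac{y^2}{2}Pg^2\Bigr|
\le\varepsilon|y|^3\,mPg^2+y^2\,mP\bigl[g^2\one{|g|>\varepsilon}\bigr].
\]
Letting $m\to\infty$ and then $\varepsilon\to0$ gives $m(\langle
v_{iy},u\rangle-1)\to\kappa y^2/2$. Apply Lemma~\ref{lem:tensor} with $c=\kappa
y^2$, noting that $(u^{\otimes m})^2=e^{iyS}p^{\otimes m}$.

\textbf{d.} Wherever $|g|>\varepsilon$, one of the numbers $1\pm2g/\varepsilon$
is at most $-|g|/\varepsilon$, whereas $\sqrt{f_x}\ge0$. Therefore
\[
mP\bigl[g^2\one{|g|>\varepsilon}\bigr]
\le\varepsilon^2\sum_{x=\pm2/\varepsilon}m\bigl\|\sqrt{f_x}-v_x\bigr\|^2\to0.
\qedhere
\]
\end{proof}

\end{document}
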